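# A one-step proof of the error bounds for fixed-lag sequential Monte Carlo smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olsson, Cappé, Douc and Moulines bounded the $L^p$ error and the bias of the fixed-lag particle smoother of an additive functional. We give a short, self-contained proof of their theorem. The error is measured after reweighting by an arbitrary function whose supremum and infimum have a prescribed maximal ratio. For this criterion the Bayes update costs nothing, and one induction on time yields both bounds. No smoothing kernels, mixing theorem or moment inequality for sums are needed. The resulting constants are explicit, and the importance weights enter with half their original exponent.

## 1. Introduction

We consider a state space model in which a hidden Markov chain $\{X_k;k\ge0\}$ on $(\mathsf X,\mathcal X)$ has initial distribution $\nu$ and transition kernel $Q$. The kernel has a density $q$ with respect to a probability measure $\mu$. Given the chain, the observations are independent and $Y_k$ has density $g(X_k,\cdot)$. Writing $x_{i:j}=(x_i,\dots,x_j)$, we wish to compute

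$$
\gamma_n=\mathbb E\Bigl[\,\sum_{k=0}^{n-1}s_k(X_{k:k+1})\Bigm|Y_{0:n}\Bigr],
$$

where the $s_k$ are bounded measurable functions that may depend on $Y_{0:n}$. Smoothed additive functionals arise, for instance, in the E-step of the EM algorithm.

Sequential Monte Carlo methods approximate $\gamma_n$ using $N$ simulated trajectories, but repeated resampling leaves these with few distinct ancestors. The fixed-lag technique of Kitagawa and Sato [10] therefore freezes the estimate of the $k$th term after $\Delta$ further steps. Olsson *et al.* ([14], Theorem 3.3) bounded the $L^p$ error and the bias of this estimator. For a lag of order $\log n$, the Monte Carlo terms in their bounds are of order $n\log n/\sqrt N$ and $n\log n/N$.

Their proof follows the method of Del Moral and Guionnet [5] and Del Moral [4]; see Künsch [11], Le Gland and Oudjane [13] and Douc *et al.* [6] for related arguments. The error is written as a telescoping sum of local errors, each transported to the final time. These terms are controlled in [14] by means of auxiliary random measures, two expansions of a ratio and the Marcinkiewicz–Zygmund inequality. A quoted mixing theorem for the forward and backward smoothing kernels supplies the geometric factors. A direct induction on time, as in Crisan and Doucet [3], is more elementary, but it loses a constant factor at every Bayes update. Künsch ([12], Section 5) identifies this loss as the reason why uniform bounds are obtained by following errors over several steps.

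In this paper we show that the direct induction succeeds once its hypothesis is strengthened. We compare the particle and exact distributions after reweighting both by any function $h$ with $\inf h/\sup h\ge\inf q/\sup q$. In one step of the recursion the likelihood is absorbed into $h$, and the transition kernel returns the product to the same class. No factor is lost, and the same induction gives the $L^p$ error and the bias. Unrolled, it would reproduce the classical telescoping sum, but none of the multi-step objects in that sum has to be constructed or estimated. We are not aware of an earlier use of this induction hypothesis.

Two elementary lemmas complete the proof, and both rest on known ideas. The first is Doeblin's minorization argument, in a form akin to Hopf's oscillation inequality [7]; it replaces both halves of the mixing theorem. The second concerns a single importance sampling step. It uses Jensen's inequality in the manner of Andrieu *et al.* [2] and Huggins and Roy [9], and it turns a deviation event into a linear inequality, as is customary for monotone estimating equations (Huber [8]). For a single step, bias and mean square error bounds linear in the size of the weights are given by Agapiou *et al.* ([1], Theorem 2.1).

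## 2. Particle approximation of additive functionals

### 2.1. The exact and particle recursions

We fix the model parameter and an arbitrary record of observations $y_{0:n}$, which need not come from the model. Until Section 3.2, all expectations are conditional on this record. Put $g_m=g(\cdot,y_m)$. All functions are measurable, $\alpha u$ is the integral of $u$ with respect to a measure $\alpha$, and $\operatorname{osc}(u)=\sup u-\inf u$. A function of some of the coordinates of a path is also regarded as a function of the whole path.

For $m\ge1$ and bounded $u$ on $\mathsf X^{m+1}$, define

$$
L_mu(x_{0:m-1})=\int q(x_{m-1},x_m)\,g_m(x_m)\,u(x_{0:m})\,\mu(\mathrm dx_m).
$$

The law $\phi_m$ of $X_{0:m}$ given $Y_{0:m}=y_{0:m}$ satisfies

$$
\phi_0u=\frac{\nu(g_0u)}{\nu g_0},\qquad \phi_mu=\frac{\phi_{m-1}L_mu}{\phi_{m-1}L_m1},\tag{2.1}
$$

and $\gamma_n=\sum_{k<n}\phi_ns_k$. As usual, $\nu g_0>0$ is understood.

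The particle filter uses an initial proposal $\varsigma\gg\nu$, proposal kernels $R_m(x,\cdot)\gg Q(x,\cdot)$ and the weight functions

$$
W_0(x)=g_0(x)\frac{\mathrm d\nu}{\mathrm d\varsigma}(x),\qquad 
W_m(x,x')=g_m(x')\frac{\mathrm dQ(x,\cdot)}{\mathrm dR_{m-1}(x,\cdot)}(x').
$$

It starts from $N$ independent draws $\xi_0^i$ from $\varsigma$. At time $m$ it holds paths $\xi_m^i\in\mathsf X^{m+1}$, with weights $\omega_m^i$ obtained by evaluating $W_m$ at their last two coordinates (at their only coordinate if $m=0$). Set

$$
\phi_m^N=\sum_{i=1}^N\omega_m^i\,\delta_{\xi_m^i}\Big/\sum_{i=1}^N\omega_m^i .
$$

Should all the weights vanish, we let $\phi_m^N$ be the uniform distribution on the particles. Multinomial resampling draws $\hat\xi_m^1,\dots,\hat\xi_m^N$ independently from $\phi_m^N$, and $\hat\phi_m^N$ denotes their empirical distribution. Each $\hat\xi_m^i$ is then extended, independently, by a draw from $R_m$, which gives $\xi_{m+1}^i$.

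Let $\mathcal F_m$ be the $\sigma$-algebra generated by the algorithm up to, but not including, the resampling at time $m$. Given $\mathcal F_{m-1}$, the paths $\xi_m^i$ are i.i.d., and by the definition of $W_m$,

$$
\mathbb E[\omega_m^i\,u(\xi_m^i)\mid\mathcal F_{m-1}]=\phi_{m-1}^NL_mu .\tag{2.2}
$$

### 2.2. The fixed-lag estimator

For a lag $\Delta\ge1$, which may depend on $n$, put $k(\Delta)=(k+\Delta)\wedge n$. The estimator analysed in [14] is

$$
\hat\gamma_n^{N,\Delta}=\sum_{k=0}^{n-1}\hat\phi^N_{k(\Delta)}s_k .
$$

## 3. Error and bias of the fixed-lag technique

We work under the assumptions of [14].

**(A1)** (i) There are constants such that $0<\sigma_-\le q(x,x')\le\sigma_+<\infty$ for all $x,x'$. (ii) For every $m$, $\|g_m\|_\infty<\infty$ and $\mu g_m>0$.

**(A2)** For every $m$, $\|W_m\|_\infty<\infty$.

In a parametric family, $\sigma_\pm$ may be taken to be bounds uniform in the parameter, as in [14]. Define $\rho=1-\sigma_-/\sigma_+$, with the convention $\rho^0=1$, and

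$$
c_0=\frac{\|W_0\|_\infty}{(1-\rho)\,\nu g_0},\qquad c_m=\frac{\|W_m\|_\infty}{(1-\rho)\,\sigma_-\,\mu g_m}\quad(m\ge1).
$$

All these numbers are at least one, because $\|W_0\|_\infty\ge\nu g_0$ and $\|W_m\|_\infty\ge L_m1\ge\sigma_-\mu g_m$. Finally, let $b_p=2\{2\Gamma(1+p/2)\}^{1/p}$.

### 3.1. Main results

**Theorem 3.1.** *Assume* (A1) *and* (A2). *For all $n\ge0$, $\Delta\ge1$ and $N\ge1$:*

(i) *for all $p\ge1$,*

$$
\|\hat\gamma_n^{N,\Delta}-\gamma_n\|_p\le\rho^\Delta\sum_{k=0}^{n-\Delta-1}\operatorname{osc}(s_k)+\frac{b_p}{\sqrt N}\sum_{k=0}^{n-1}\operatorname{osc}(s_k)\Bigl[1+\sum_{m=0}^{k(\Delta)}\rho^{0\vee(k-m)}\sqrt{c_m}\Bigr];
$$

(ii)

$$
|\mathbb E\hat\gamma_n^{N,\Delta}-\gamma_n|\le\rho^\Delta\sum_{k=0}^{n-\Delta-1}\operatorname{osc}(s_k)+\frac1N\sum_{k=0}^{n-1}\operatorname{osc}(s_k)\sum_{m=0}^{k(\Delta)}\rho^{0\vee(k-m)}(c_m-1).
$$

The proof is in the Appendix. Inserting $\operatorname{osc}(s_k)\le2\|s_k\|_\infty$, $\sqrt{c_m}\le c_m$, $c_m-1\le c_m^2$ and $1\le1/(1-\rho)$ gives the theorem of Olsson *et al.* in its original form.

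**Corollary 3.2** ([14], Theorem 3.3)**.** *Under the same assumptions, with $B_p=2b_p$ and $B=2$:*

(i) *for all $p\ge2$,*

$$
\begin{aligned}
\|\hat\gamma_n^{N,\Delta}-\gamma_n\|_p\le{}&2\rho^\Delta\sum_{k=0}^{n-\Delta}\|s_k\|_\infty\\
&+\frac{B_p}{\sqrt N(1-\rho)}\sum_{k=0}^{n-1}\|s_k\|_\infty\Bigl[\frac1{\sigma_-}\sum_{m=1}^{k(\Delta)}\frac{\|W_m\|_\infty\,\rho^{0\vee(k-m)}}{\mu g_m}+\frac{\|W_0\|_\infty\,\rho^k}{\nu g_0}+1\Bigr];
\end{aligned}
$$

(ii)

$$
\begin{aligned}
|\mathbb E\hat\gamma_n^{N,\Delta}-\gamma_n|\le{}&2\rho^\Delta\sum_{k=0}^{n-\Delta}\|s_k\|_\infty\\
&+\frac{B}{N(1-\rho)^2}\sum_{k=0}^{n-1}\|s_k\|_\infty\Bigl[\frac1{\sigma_-^2}\sum_{m=1}^{k(\Delta)}\frac{\|W_m\|_\infty^2\,\rho^{0\vee(k-m)}}{(\mu g_m)^2}+\frac{\|W_0\|_\infty^2\,\rho^k}{(\nu g_0)^2}\Bigr].
\end{aligned}
$$

**Remark 3.3.** The statement in [14] also admits $\Delta=0$, although the particles at time $k$ do not yet contain the second argument of $s_k$. However that argument is supplied, the $k$th term is an average of values of $s_k$. The error is then at most $\sum_{k<n}\operatorname{osc}(s_k)$, so all the bounds above hold trivially.

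### 3.2. Random observations

Since Theorem 3.1 holds for every record, it can be integrated against any law of $Y_{0:n}$. Put $D=\Delta+1/(1-\rho)$, so that $\sum_{m\le k(\Delta)}\rho^{0\vee(k-m)}\le D$. If $\|\sqrt{c_m}\operatorname{osc}(s_k)\|_p\le A$ for all $k$ and $m$, Minkowski's inequality bounds the unconditional $L^p$ error by

$$
An\{\rho^\Delta+b_p(1+D)/\sqrt N\}.
$$

Likewise, if $\mathbb E[c_m\operatorname{osc}(s_k)]\le A$ for all $k$ and $m$, the unconditional bias is at most $An\{\rho^\Delta+D/N\}$.

## Appendix A: Proofs

### A.1. Proof of Theorem 3.1

The two parts are proved together. For a bounded random variable $Z$ and $c\ge1$, set

$$
\begin{aligned}
&\|Z\|_*=\|Z\|_p, &&\varepsilon(c)=b_p\sqrt{c/N} &&\text{for part (i)},\\
&\|Z\|_*=|\mathbb EZ|, &&\varepsilon(c)=(c-1)/N &&\text{for part (ii)}.
\end{aligned}
$$

In both cases $\|\cdot\|_*$ is a seminorm, and a deterministic bound on it that holds conditionally on a $\sigma$-algebra also holds unconditionally.

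Let $\mathcal H$ be the set of functions $h:\mathsf X\to(0,\infty)$ such that

$$
\inf h\ge(1-\rho)\sup h .
$$

By (A1), $\mathcal H$ contains $1$, $q(x,\cdot)$ and $q(\cdot,x)$ for every $x$. For a finite non-zero measure $\alpha$ on $\mathsf X^{m+1}$, a bounded function $u$ and $h\in\mathcal H$, write

$$
\alpha(u\mid h)=\frac{\alpha(hu)}{\alpha h},
$$

where $h$ is evaluated at the last coordinate. The following proposition is needed only for $h=1$; allowing all $h\in\mathcal H$ is what makes the induction work.

**Proposition A.1.** *Let $0\le k\le\ell\le n$, let $h\in\mathcal H$ and let $u$ be a bounded function of $x_{k:\ell}$. Then*

$$
\|\phi_\ell^N(u\mid h)-\phi_\ell(u\mid h)\|_*\le\operatorname{osc}(u)\sum_{m=0}^{\ell}\rho^{0\vee(k-m)}\varepsilon(c_m).
$$

We first prove the two lemmas.

**Lemma A.2.** *For fixed $\alpha$ and $u$, the numbers $\alpha(u\mid h)$, $h\in\mathcal H$, lie in an interval of length $\rho\operatorname{osc}(u)$.*

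*Proof.* Normalize $\alpha$ to be a probability measure. Since $h/\alpha h\ge1-\rho$, the measure $\alpha(\cdot\mid h)-(1-\rho)\alpha$ is non-negative and has mass $\rho$. Hence $\alpha(u\mid h)-(1-\rho)\alpha u\in[\rho\inf u,\rho\sup u]$. $\square$

**Lemma A.3.** *Let $(w_i,u_i)$, $1\le i\le N$, be i.i.d. pairs with $0\le w_i\le c$, $\mathbb Ew_i=1$ and $u_i$ in a closed interval $I$ of length $\delta$. Let $V$ be an $I$-valued random variable such that $V\sum_iw_i=\sum_iw_iu_i$, and put $a=\mathbb E[w_1u_1]$. Then $\|V-a\|_*\le\delta\,\varepsilon(c)$.*

*Proof.* We may assume that $I=[0,1]$. Replacing $(u_i,V,a)$ by $(1-u_i,1-V,1-a)$ preserves the hypotheses, so each estimate is needed on one side only.

*Bias.* Exchangeability, independence and Jensen's inequality give

$$
\mathbb EV\ge N\,\mathbb E\Bigl[\frac{w_1u_1}{c+w_2+\dots+w_N}\Bigr]\ge\frac{Na}{c+N-1}\ge a-\frac{c-1}N .
$$

*Moments.* Let $t>0$. The event $\{V>a+t\}$ is empty unless $a+t<1$. In that case it implies $\sum_iZ_i\ge0$, where

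$$
Z_i=\frac t{2c}\,w_i(u_i-a-t),\qquad |Z_i|\le1,\qquad\mathbb EZ_i=-\frac{t^2}{2c},\qquad\mathbb EZ_i^2\le\frac{t^2}{4c}.
$$

The last bound uses $\mathbb Ew_i^2\le c$. Since $e^z\le1+z+z^2$ for $|z|\le1$, Markov's inequality yields

$$
\mathbb P(V>a+t)\le(\mathbb Ee^{Z_1})^N\le e^{-Nt^2/(4c)}.
$$

Therefore $\mathbb E|V-a|^p\le\int_0^\infty2pt^{p-1}e^{-Nt^2/(4c)}\,\mathrm dt=b_p^p(c/N)^{p/2}$. $\square$

*Proof of Proposition A.1.* We use induction on $\ell$, for all $k$, $h$ and $u$ at once. For $\ell=0$, apply Lemma A.3 with $w_i=\omega_0^ih(\xi_0^i)/\nu(g_0h)\le c_0$ and $u_i=u(\xi_0^i)$. Here $V=\phi_0^N(u\mid h)$ and $a=\phi_0(u\mid h)$.

For $\ell\ge1$, define the deterministic functions

$$
h'=L_\ell h,\qquad u'=L_\ell(hu)/h' .
$$

The function $h'$ depends on $x_{\ell-1}$ only and lies between $\sigma_-\mu(g_\ell h)$ and $\sigma_+\mu(g_\ell h)$. Thus $h'\in\mathcal H$, and (2.1) gives $\phi_\ell(u\mid h)=\phi_{\ell-1}(u'\mid h')$.

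Conditionally on $\mathcal F_{\ell-1}$, apply Lemma A.3 with $u_i=u(\xi_\ell^i)$ and

$$
w_i=\frac{\omega_\ell^i\,h(\xi_\ell^i)}{\phi_{\ell-1}^Nh'}\le\frac{\|W_\ell\|_\infty\sup h}{\sigma_-\,\mu g_\ell\,\inf h}\le c_\ell .
$$

By (2.2), the $w_i$ have conditional mean one and $a=\phi_{\ell-1}^N(u'\mid h')$, while $V=\phi_\ell^N(u\mid h)$. The triangle inequality now gives

$$
\|\phi_\ell^N(u\mid h)-\phi_\ell(u\mid h)\|_*\le\operatorname{osc}(u)\,\varepsilon(c_\ell)+\|\phi_{\ell-1}^N(u'\mid h')-\phi_{\ell-1}(u'\mid h')\|_* .
$$

It remains to apply the induction hypothesis to the last term.

- If $k<\ell$, then $u'$ is a function of $x_{k:\ell-1}$. Its values are averages of values of $u$, so $\operatorname{osc}(u')\le\operatorname{osc}(u)$. We use the hypothesis with the same $k$.
- If $k=\ell$, then $u'$ is the function $x_{\ell-1}\mapsto\alpha(u\mid q(x_{\ell-1},\cdot))$, where $\alpha(\mathrm dx)=g_\ell(x)h(x)\mu(\mathrm dx)$. Lemma A.2 gives $\operatorname{osc}(u')\le\rho\operatorname{osc}(u)$. We use the hypothesis with $k-1$ in place of $k$.

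In both cases the last term is at most $\operatorname{osc}(u)\sum_{m<\ell}\rho^{0\vee(k-m)}\varepsilon(c_m)$. $\square$

*Proof of Theorem 3.1.* Fix $k<n$, put $\ell=k(\Delta)$ and write

$$
\hat\phi_\ell^Ns_k-\phi_ns_k=(\hat\phi_\ell^Ns_k-\phi_\ell^Ns_k)+(\phi_\ell^Ns_k-\phi_\ell s_k)+(\phi_\ell s_k-\phi_ns_k).\tag{A.1}
$$

The first difference has seminorm at most $\operatorname{osc}(s_k)\,\varepsilon(1)$, by Lemma A.3 applied conditionally on $\mathcal F_\ell$ with $w_i=c=1$. The second is bounded by Proposition A.1 with $h=1$.

The third difference is deterministic and vanishes unless $\ell=k+\Delta<n$. For $k<m\le n$, let $J_m$ be the smallest closed interval containing $\phi_m(s_k\mid h)$ for all $h\in\mathcal H$. Lemma A.2 gives $|J_{k+1}|\le\rho\operatorname{osc}(s_k)$. For $m\ge k+2$, the function $s_k$ does not involve $x_m$, so (2.1) and Fubini's theorem give $\phi_m(s_k\mid h)=\alpha(v\mid h)$, where

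$$
v(x)=\phi_{m-1}(s_k\mid q(\cdot,x)),\qquad\alpha(\mathrm dx)=\phi_{m-1}\{q(\cdot,x)\}\,g_m(x)\,\mu(\mathrm dx).
$$

As $v$ takes its values in $J_{m-1}$, we have $J_m\subseteq J_{m-1}$, and $|J_m|\le\rho|J_{m-1}|$ by Lemma A.2. Hence both $\phi_\ell s_k$ and $\phi_ns_k$ lie in $J_\ell$, whose length is at most $\rho^\Delta\operatorname{osc}(s_k)$.

Summing the three bounds for (A.1) over $k$ proves the theorem, since $\varepsilon(1)=b_p/\sqrt N$ in part (i) and $\varepsilon(1)=0$ in part (ii). $\square$
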